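\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfc}{\mathfrak c}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Mmax}{M_{\max}}

\begin{document}

\title[Torsion in equivariant cohomology, orbit by orbit]{Torsion in equivariant cohomology,\\ orbit by orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Goertsches and Rollenske: if a compact connected Lie group acts on a compact manifold, then the action on the set of points of maximal isotropy rank is equivariantly formal, and an equivariant cohomology class vanishes on this set exactly when it is torsion. A Mayer-Vietoris induction on the degree reduces the problem to a single orbit, where it becomes Borel's description of the cohomology of a classifying space.

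The argument also applies to the stratum of highest isotropy rank, whatever that rank is. It yields the Cohen-Macaulay property of this stratum, and shows that equivariant injectivity can be tested on a maximal torus.
\end{abstract}
\maketitle

\section{Introduction}

When a torus $T$ acts on a compact manifold $M$, a class in $H^*_T(M)$ is torsion exactly if it vanishes on the fixed point set. One direction comes from Borel localisation; the other holds because $H^*_T(M^T)$ is visibly free. Goertsches and Rollenske \cite[Proposition 4.8, Theorem 4.9]{GR} extended this to every compact connected Lie group $G$, with $M^T$ replaced by the set $\Mmax$ of points that are fixed by some maximal torus.\footnote{We use the numbering of the arXiv text of \cite{GR} in which the introduction is Section 1. In \cite{Franz} the theorem is quoted as Theorem 3.9, and is also attributed to unpublished work of Allday, which we have not seen.} The difficulty is that $\Mmax$ may be singular and carries a nontrivial action. Whether $H^*_G(\Mmax)$ is torsion-free had been asked in \cite[Remark C.72]{GGK}.

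The answer rests on the formula $H^*_G(\Mmax)\cong H^*_T(M^T)^W$, where $T$ is a maximal torus and $W$ the Weyl group. It was found independently by Baird \cite[Theorem 3.5]{Baird} and in \cite[Proposition 4.3]{GR}. Both papers show that the map $G\times_{N_G(T)}M^T\to\Mmax$ has acyclic fibres. As this map need not be a fibration, they then turn to sheaf cohomology: Baird uses the Vietoris-Begle theorem, and Goertsches and Rollenske use the Leray spectral sequence on compact approximations of the Borel construction. Franz \cite[Section 5]{Franz} extends the method of acyclic fibres to all rank strata.

Our aim is a proof that needs less. In Section \ref{sec:reduction} we show, with singular homology and the Mayer-Vietoris sequence, that the formula need only be checked on orbits. Neither the auxiliary space nor sheaf theory is required, and we do not triangulate $M$. In Section \ref{sec:torsion} we carry out the check and deduce the theorem from a closed chain of four inclusions. The Cohen-Macaulay modules and the Auslander-Buchsbaum theorem used for this in \cite{GR} do not appear.

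In Section \ref{sec:highest} we obtain in the same way the corresponding results for actions with $\Mmax=\emptyset$, namely \cite[Corollary 5.3, Theorem 5.5]{GR}. There the appeal to the Atiyah-Bredon sequence is replaced by the observation that certain polynomials are not zero divisors. The orbit space criterion for torus actions in the last section of \cite{GR} is a separate result, which we do not treat.

The statements proved here are known, and so are the tools; our contribution is the shorter route from the latter to the former. Like the earlier proofs, ours depends on Borel's classical theorem, and through it on the acyclicity of the space of maximal tori of a compact group. The induction in Section \ref{sec:reduction} is a standard local-to-global argument, a homological relative of McCord's theorem \cite{McCord}. An orbitwise comparison with the $T$-fixed set was used in equivariant $K$-theory by Adem and G\'omez \cite{AG}, who assume connected isotropy groups and work with the spectral sequence of a $G$-CW structure.

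\section{Preparations}\label{sec:prep}

Throughout, a compact connected Lie group $G$ acts smoothly on a compact manifold $M$. We fix a maximal torus $T$ and put $N=N_G(T)$ and $W=N/T$. Homology and cohomology are singular, with real coefficients. For a closed subgroup $K\subset G$ and a $K$-space $Y$ we write $H^*_K(Y)=H^*(EG\times_KY)$, and we abbreviate
\[
S=H^*(BT)=S(\mft^*),\qquad R=H^*(BG)=S(\mfg^*)^G=S^W.
\]
All restriction maps and Weyl group actions below are $R$-linear, because they are induced by maps over $BG$. A $G$-action on $Y$ is \emph{equivariantly formal} if the $R$-module $H^*_G(Y)$ is free, and \emph{Cohen-Macaulay} if this module is Cohen-Macaulay.

We take the following classical facts for granted.

\begin{thm}[Borel, Chevalley]\label{thm:borel}\leavevmode
\begin{enumerate}
\item Let $K$ be a compact Lie group with maximal torus $A$. For every $K$-space $Y$ the restriction maps $H^*_K(Y)\to H^*_{N_K(A)}(Y)\to H^*_A(Y)^{N_K(A)}$ are bijective.
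\item The $R$-module $S$ is free of rank $|W|$, and for every $G$-space $Y$ the natural map $S\otimes_RH^*_G(Y)\to H^*_T(Y)$ is bijective.
\end{enumerate}
\end{thm}

For connected groups see \cite[Section III.1]{Hsiang} or \cite[Proposition 1]{Brion}, and \cite{Chevalley}. Part (1) extends to disconnected $K$ as follows. The cohomology of the base of a finite regular covering consists of the invariant classes upstairs. This settles the second map and gives $H^*_K(Y)=H^*_{K^0}(Y)^K$. Conjugacy of maximal tori gives $K=K^0N_K(A)$, so that $H^*_K(Y)=\bigl(H^*_A(Y)^{N_{K^0}(A)}\bigr)^{N_K(A)}=H^*_A(Y)^{N_K(A)}$.

Once a basis of $S$ over $R$ is chosen, part (2) becomes an isomorphism of ungraded $R$-modules, natural in the $G$-space $Y$:
\begin{equation}\label{eq:copies}
H^*_T(Y)\cong H^*_G(Y)^{\oplus |W|}.
\end{equation}

From differential topology we use that fixed point sets of compact groups are closed submanifolds, and that a closed invariant submanifold has arbitrarily small invariant open neighbourhoods which equivariantly deformation retract onto it \cite[Section VI.2]{Bredon}. Such a neighbourhood of a $G$-orbit will be called a \emph{$G$-tube}, and likewise for $T$.

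The next two lemmas are standard. The second is the easy half of the localisation theorem, compare \cite[Section III.2]{Hsiang}.

\begin{lem}\label{lem:transitive}
If $A$ is a maximal torus of a closed subgroup $K\subset G$, then $(G/K)^A=N_G(A)/N_K(A)$.
\end{lem}
\begin{proof}
If $A$ fixes $gK$, then $g^{-1}Ag$ is a maximal torus of $K$, hence equal to $kAk^{-1}$ for some $k\in K$. So the coset $gK$ contains the element $gk$ of $N_G(A)$. Thus $N_G(A)$ acts transitively on $(G/K)^A$, and the stabiliser of $eK$ is $N_K(A)$.
\end{proof}

\begin{lem}\label{lem:loc}
Let $F\subset M$ be a closed $T$-invariant submanifold and $\Sigma\subset S$ a multiplicative set. Suppose that for each $p\in M\setminus F$ some element of $\Sigma$ vanishes on the isotropy algebra $\mft_p$. Then every $\omega\in H^*_T(M)$ that vanishes on $F$ is annihilated by an element of $\Sigma$.
\end{lem}
\begin{proof}
Cover $M$ by an invariant tubular neighbourhood $U_0$ of $F$ and $T$-tubes $U_1,\dots,U_k$ around the orbits of points $p_1,\dots,p_k\notin F$. Choose $f_j\in\Sigma$ that restricts to zero in $H^*_T(U_j)=S(\mft_{p_j}^*)$. Then $\omega$ comes from $H^*_T(M,U_0)$ and $f_j$ from $H^*_T(M,U_j)$, so $f_1\cdots f_k\,\omega$ comes from $H^*_T(M,U_0\cup\dots\cup U_k)=0$.
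\end{proof}

\section{Notation and reduction to orbits}\label{sec:reduction}

As in \cite{GR} we write
\[
M_{i,G}=\{p\in M\mid \rk G_p\geq i\},\qquad M_{i,T}=\{p\in M\mid \dim T_p\geq i\}.
\]
The first set is $G$-invariant, and the second is an $N$-invariant subset of it. For $i=\rk G$ these sets are $\Mmax$ and $M^T$.

\begin{lem}\label{lem:orbits}
Let $X=M_{i,G}$ and $F=M_{i,T}$. If $H^*_N(O)\to H^*_N(O\cap F)$ is bijective for every $G$-orbit $O\subset X$, then restriction is an isomorphism $H^*_G(X)\cong H^*_T(F)^W$.
\end{lem}
\begin{proof}
For a $G$-invariant open set $U\subset M$ consider the homology groups
\[
h_n(U)=H_n\bigl(EG\times_N(U\cap X),\,EG\times_N(U\cap F)\bigr).
\]
By Theorem \ref{thm:borel}(1) the map in question is $H^*_N(X)\to H^*_N(F)$. As cohomology is dual to homology, we have to show that $h_*(M)=0$.

Let first $U$ be a $G$-tube around an orbit $O$. Equivariant maps can only enlarge isotropy groups, so the deformation of $U$ onto $O$ preserves both $U\cap X$ and $U\cap F$. It therefore retracts this pair $N$-equivariantly onto $(O\cap X,O\cap F)$. Hence $h_*(U)=0$: by assumption if $O\subset X$, and because the pair is empty otherwise.

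We now prove by induction on $n$ that $h_n$ vanishes on \emph{all} $G$-invariant open sets. This is trivial for $n<0$. If it holds for $n-1$, then the last term of the relative Mayer-Vietoris sequence
\[
h_n(U)\oplus h_n(V)\longrightarrow h_n(U\cup V)\longrightarrow h_{n-1}(U\cap V)
\]
is always zero, so $h_n$ vanishes on finite unions of $G$-tubes. An arbitrary $G$-invariant open set $U$ is a union of $G$-tubes. Since singular chains have compact support, each class in $h_n(U)$ comes from a finite subunion, and is therefore zero.
\end{proof}

Because the induction runs over the degree, we need no information on the way in which tubes intersect, or on the singularities of $X$.

\section{The torsion submodule}\label{sec:torsion}

In this section $\Mmax$ is allowed to be empty.

\begin{prop}\label{prop:max}
Restriction is an isomorphism $H^*_G(\Mmax)\cong H^*_T(M^T)^W$.
\end{prop}
\begin{proof}
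An orbit in $\Mmax$ has the form $O=G/K$ with $T\subset K$, and $O^T=N/N_K(T)$ by Lemma \ref{lem:transitive}. Consider
\[
H^*(BK)=H^*_G(O)\longrightarrow H^*_N(O)\longrightarrow H^*_N(O^T)=H^*(BN_K(T)).
\]
Theorem \ref{thm:borel}(1), applied to $G$ acting on $O$, shows that the first map is bijective. Applied to $K$ acting on a point, it shows that the composition is bijective. Hence so is the second map, and Lemma \ref{lem:orbits} gives the claim.
\end{proof}

\begin{rem}
The passage to Weyl invariants is what makes the comparison on orbits possible. For $G=\mathrm{SO}(3)$ and $O=S^2$ the map $H^*_T(O)\to H^*_T(O^T)=\RR[u]\oplus\RR[u]$ is not onto: its image consists of the pairs with equal constant terms. This image does contain all invariant pairs $(f(u),f(-u))$.
\end{rem}

\begin{cor}\label{cor:formal}
The $G$-action on $\Mmax$ is equivariantly formal.
\end{cor}
\begin{proof}
Averaging over $W$ exhibits $H^*_G(\Mmax)$ as a graded direct summand of $H^*_T(M^T)=S\otimes H^*(M^T)$, which is a finitely generated free $R$-module. Such a summand is free by the graded Nakayama lemma.
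\end{proof}

\begin{thm}\label{thm:main}
The kernel of $H^*_G(M)\to H^*_G(\Mmax)$ is the $R$-torsion submodule of $H^*_G(M)$. The kernels of $H^*_T(M)\to H^*_T(\Mmax)$ and $H^*_T(M)\to H^*_T(M^T)$ both equal the $S$-torsion submodule of $H^*_T(M)$. Moreover, each of the following statements implies all the others:
\begin{enumerate}
\item The $R$-module $H^*_G(M)$ has no torsion.
\item The restriction $H^*_G(M)\to H^*_G(\Mmax)$ is injective.
\item The $S$-module $H^*_T(M)$ has no torsion.
\item The restriction $H^*_T(M)\to H^*_T(\Mmax)$ is injective.
\item The restriction $H^*_T(M)\to H^*_T(M^T)$ is injective.
\end{enumerate}
\end{thm}
\begin{proof}
We have inclusions
\begin{align*}
\Tors_RH^*_T(M)&\subset\ker\bigl(H^*_T(M)\to H^*_T(\Mmax)\bigr)\\
&\subset\ker\bigl(H^*_T(M)\to H^*_T(M^T)\bigr)\\
&\subset\Tors_SH^*_T(M)\\
&\subset\Tors_RH^*_T(M).
\end{align*}
The first holds because $H^*_T(\Mmax)$ is free over $R$, by Corollary \ref{cor:formal} and \eqref{eq:copies}, and the second because $M^T\subset\Mmax$. The third is Lemma \ref{lem:loc} with $F=M^T$ and $\Sigma=S\setminus\{0\}$. The fourth holds because a nonzero $f\in S$ divides the nonzero element $\prod_{w\in W}wf$ of $R$. So all these modules are equal, and (3), (4) and (5) are equivalent.

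By \eqref{eq:copies}, the map $H^*_T(M)\to H^*_T(\Mmax)$ is a direct sum of $|W|$ copies of $H^*_G(M)\to H^*_G(\Mmax)$. Kernels and $R$-torsion commute with direct sums. Hence the kernel of the latter map is $\Tors_RH^*_G(M)$, and it vanishes exactly when the kernel of the former does. This gives $(1)\Leftrightarrow(2)\Leftrightarrow(4)$.
\end{proof}

\section{The stratum of highest rank}\label{sec:highest}

Let now $M$ be nonempty, let $b$ be the largest rank of an isotropy group $G_p$, and put $X=M_{b,G}$ and $F=M_{b,T}$. Denote by $\cA$ the set of $b$-dimensional subtori of $T$ that have a fixed point. It is $W$-invariant, and nonempty because every torus in $G$ is conjugate to a subtorus of $T$.

If $A\in\cA$ fixes a point of a $T$-tube around $Tp$, then it fixes $p$, and $A=T_p^0$ by the maximality of $b$. As finitely many $T$-tubes cover $M$, the set $\cA$ is finite, and
\begin{equation}\label{eq:F}
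F=\bigsqcup_{A\in\cA}M^A
\end{equation}
is a closed submanifold. For $A\in\cA$ choose a subtorus $C$ with $T=A\times C$. It acts on $M^A$ with finite isotropy groups, and the K\"unneth formula gives
\begin{equation}\label{eq:kuenneth}
H^*_T(M^A)=S(\mfa^*)\otimes H^*_C(M^A)
\end{equation}
as a module over $S=S(\mfa^*)\otimes S(\mfc^*)$.

The following counterpart of Proposition \ref{prop:max} is a version of \cite[Proposition 5.2]{GR}. In this form it is a case of \cite[Proposition 1.1]{Franz}.

\begin{prop}\label{prop:b}
Restriction is an isomorphism $H^*_G(M_{b,G})\cong H^*_T(M_{b,T})^W$.
\end{prop}
\begin{proof}
We check the hypothesis of Lemma \ref{lem:orbits}. Write an orbit in $X$ as $O=G/K$, where $K$ has a maximal torus $A\in\cA$. The group $L=N_G(A)$ has maximal torus $T$, and $N_L(T)=N\cap L$.

If $q\in O\cap F$, then $T_q^0$ is a maximal torus of $G_q$, so $T_q^0=gAg^{-1}$ for some $g\in G$. The torus $g^{-1}Tg$ contains $A$, so it is a maximal torus of $L$ and equals $lTl^{-1}$ for some $l\in L$. Replacing $g$ by $gl$, we may assume $g\in N$. By \eqref{eq:F}, the set $O\cap F$ is thus the disjoint union of the translates of $O^A$ indexed by $N/(N\cap L)$; that is, $O\cap F=N\times_{N\cap L}O^A$.

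Now factor the restriction $H^*_G(O)\to H^*_{N\cap L}(O^A)$ in two ways:
\begin{gather*}
H^*_G(O)\longrightarrow H^*_L(O^A)\longrightarrow H^*_{N\cap L}(O^A),\\
H^*_G(O)\longrightarrow H^*_N(O)\longrightarrow H^*_N(O\cap F)=H^*_{N\cap L}(O^A).
\end{gather*}
By Lemma \ref{lem:transitive} the first of these four arrows is $H^*(BK)\to H^*(BN_K(A))$. So the first three are bijective by Theorem \ref{thm:borel}(1), applied to $K$, $L$ and $G$ respectively. Hence the fourth is bijective too.
\end{proof}

For the next corollary, recall that a nonzero finitely generated graded module has depth at most its dimension, and is Cohen-Macaulay if the two are equal. The depth of a finite direct sum is the minimum of the depths of the summands, and its dimension is the maximum of their dimensions. Neither invariant changes under restriction of scalars along the finite extension $R\subset S$; see \cite[Proposition IV.B.12]{Serre}, applied at the maximal graded ideals.

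\begin{cor}\label{cor:CM}
The $G$-action on $M_{b,G}$ is Cohen-Macaulay, and $H^*_G(M_{b,G})$ has dimension $b$.
\end{cor}
\begin{proof}
In \eqref{eq:kuenneth} the torus $C$ acts locally freely on a compact manifold, so the vector space $H^*_C(M^A)=H^*(M^A/C)$ is finite-dimensional. Thus $H^*_T(M^A)$ is finitely generated, and a basis of $\mfa^*$ is a regular sequence of length $b$ on it, with finite-dimensional quotient. Its depth and dimension over $S$ therefore both equal $b$. By the facts just recalled, the same holds for $H^*_T(F)$ over $S$ and over $R$, and then for its nonzero direct summand $H^*_T(F)^W\cong H^*_G(X)$.
\end{proof}

\begin{thm}\label{thm:b}
If one of the three restriction maps
\[
H^*_G(M)\to H^*_G(M_{b,G}),\quad H^*_T(M)\to H^*_T(M_{b,G}),\quad H^*_T(M)\to H^*_T(M_{b,T})
\]
is injective, then so are the other two. The last two always have the same kernel.
\end{thm}
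\begin{proof}
By \eqref{eq:copies} the second map is a direct sum of copies of the first. Since $F\subset X$, it only remains to show that a class $\omega\in H^*_T(M)$ that vanishes on $F$ also vanishes on $X$.

Let $\Sigma$ be the set of $f\in S$ with $f|_\mfa\neq0$ for all $A\in\cA$. It is multiplicative and $W$-invariant. If $p\notin F$, then $\mft_p$ has dimension less than $b$ and so contains none of the finitely many subspaces $\mfa$. A generic linear form vanishing on $\mft_p$ therefore lies in $\Sigma$. By Lemma \ref{lem:loc} we have $f\omega=0$ for some $f\in\Sigma$, and after replacing $f$ by $\prod_{w\in W}wf$ we may assume $f\in\Sigma\cap R$.

Multiplication by $f$ on the module \eqref{eq:kuenneth} is the sum of the injective map $f|_\mfa\otimes1$ and of terms that raise the degree in the second factor. Looking at the component of lowest degree in that factor, we see that it is injective. So $f$ acts injectively on $H^*_T(F)$, hence on $H^*_G(X)$ by Proposition \ref{prop:b}, and hence on $H^*_T(X)$ by \eqref{eq:copies}. As $f\omega=0$, the restriction of $\omega$ to $X$ is zero.
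\end{proof}

\end{document}
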